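\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\sub}[1]{\vspace{0.3cm}{\bf #1}}

\begin{document}

\begin{center}\large\bf
Mori structures on quartic three-folds with a plane\\
and on nodal intersections of a quadric and a cubic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that a very general quartic three-fold containing a plane has exactly two Mori structures: a pencil of cubic surfaces and the Fano three-fold $Y_{3,3}\subset\PP(1^5,2)$. This answer was suggested by Grinenko and Pukhlikov. We also show that a very general factorial intersection of a smooth quadric and a cubic in $\PP^5$ with $k$ nodes, $0\leqslant k\leqslant 20$, has exactly $k+1$ Mori structures.

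Bibliography: 27 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main results.} We work over $\CC$. A {\it Mori structure} on a three-fold is a Mori fibre space birational to it, taken up to square birational equivalence. For Fano varieties this equivalence is isomorphism. The number of Mori structures is the {\it pliability} \cite{CR}. We compute it for two families.

The first family consists of the quartics
$$
X=\{x_0A+x_1B=0\}\subset\PP^4,\qquad \deg A=\deg B=3,
$$
containing a plane $\Pi=\{x_0=x_1=0\}$. A general one has nine nodes and two small projective resolutions, $V$ and $V^+$. Projection from $\Pi$ gives a fibration $\pi\colon V\to\PP^1$ into cubic surfaces. On $V^+$ the plane has normal bundle $\OO(-2)$, and it contracts to the point $o$ of type $\frac12(1,1,1)$ on the Fano three-fold
$$
Y=Y_{3,3}=\{yx_0=B,\ yx_1=-A\}\subset\PP(1^5,2).
$$

{\bf Theorem 0.1.} {\it For a very general quartic $X$ containing a plane, the only Mori structures are $V/\PP^1$ and $Y$.}

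The second family comes from cubics $W\subset\PP^6$ whose singularities are $s\geqslant1$ nodes $p_1,\dots,p_s$ imposing independent conditions on quadrics. We call such cubics {\it admissible}. The lines on $W$ through $p_i$ form an intersection $X_i\subset\PP^5$ of a smooth quadric and a cubic. It is factorial and has $s-1$ nodes. Every factorial nodal intersection of a smooth quadric and a cubic arises in this way, see Subsection 4.1.

{\bf Theorem 0.2.} {\it Admissible cubics with $s$ nodes exist precisely for $1\leqslant s\leqslant21$. If $W$ is a very general one, then $X_1,\dots,X_s$ are birational to each other and pairwise non-isomorphic, and they are the only Mori fibre spaces in their birational class.}

Thus every integer from 1 to 21 is the pliability of a Fano three-fold which is birational neither to a conic bundle nor to a del Pezzo fibration.

\sub{0.2. General position.} Both parameter spaces are defined over $\QQ$. A point is {\it very general} if it lies on no nowhere dense closed subset defined over $\QQ$. We make no claim about Zariski open sets.

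Let $F$ denote a fibre of $\pi$ and $\Theta$ the tangent sheaf. A very general quartic with a plane has the following properties, see Subsection 3.1:

(G1) every fibre is smooth or has one node;

(G2) $H^0(F,\Theta_V|_F)=0$ for every fibre;

(G3) no Eckardt point of a fibre lies on the strict transform of $\Pi$.

\noindent An Eckardt point is a smooth point of a cubic surface at which a plane section has multiplicity 3.

\sub{0.3. The number of moduli.} Let $U$ be a smooth quasi-projective three-fold. The obstruction to extending a derivation $\delta$ of the field $\CC$ to $\OO_U$ is its Kodaira--Spencer class $\kappa(\delta)\in H^1(U,\Theta)$. Let $m(U)$ be the rank of the linear map $\kappa$, and set
$$
\theta(U)=h^0(U,\Theta),\qquad h(U)=\dim\Gr^1_FH^3(U,\CC),\qquad e(U)=m(U)-\theta(U)-h(U).
$$
For a normal three-fold these symbols refer to its smooth locus. Informally, $m$ counts the transcendental parameters needed to define the variety. For a smooth projective variety $h=h^{1,2}$.

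A {\it terminal Fano three-fold} $Z$ need not be $\QQ$-factorial. Set $p(Z)=h^0(Z,-K_Z)$ and $c(Z)=\sum(r-1)$, where $r$ runs over the indices of the points in the basket of $Z$ \cite{Reid}.

{\bf Theorem 0.3.} {\it Every terminal Fano three-fold satisfies}
$$
e(Z)\leqslant 21-\rk\Cl Z-p(Z)-c(Z).
$$

Very general members of our two families have $e\geqslant14$. We apply Theorem 0.3 to the variety in the middle of a Sarkisov link and find that it carries at least a net of anticanonical divisors. Such links are easy to list.

\sub{0.4. The structure of the paper.} Theorem 0.3 is proved in \S 1, and its consequences for Sarkisov links are drawn in \S 2. In \S 3 we prove Theorem 0.1. The main task there is to control all fibrewise modifications of $V$. Theorem 0.2 is proved in \S 4.

\sub{0.5. Earlier work.} Corti and Reid \cite[4.6]{CR} list $Y_{3,3}$ among the varieties with two Mori structures, as a case suggested by Grinenko and Pukhlikov; see also \cite[Example 2.2]{Gr} and \cite{BCZ}. We know of no published proof. Irrationality was shown by Cheltsov \cite{Ch}. The fibration $V/\PP^1$ violates the $K^2$-condition of Pukhlikov's theorem \cite{Pu}. The nearest case treated by that method is Sobolev's divisor of bidegree $(2,3)$ in $\PP^1\times\PP^3$ \cite{So}.

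For $s=1$ Theorem 0.2 is due to Iskovskikh and Pukhlikov \cite{IP}, and for $s=2$ to Cheltsov and Grinenko \cite{CG}, in both cases for Zariski general varieties. The passage from a nodal cubic five-fold to a three-fold is classical, see \cite{IM}. Three-folds of pliability 2, 3 and 9 are described in \cite{CM}, \cite{Ok} and \cite{Sar}. See \cite{Ca} for lower bounds in other families and \cite{DO} for a survey.

For quasi-smooth Fano three-folds with an anticanonical K3 surface, Theorem 0.3 follows from a formula of Brown and Fatighenti \cite{BF}. We need arbitrary terminal singularities and cannot assume that such a surface exists. Our use of logarithmic forms follows Namikawa and Steenbrink \cite{NS} and Sano \cite{Sano}.

\section{The number of moduli}

This section contains the proof of Theorem 0.3.

\sub{1.1. Three lemmas.} Let $\cA_j$ be the reflexive hull of $\Omega^1_Z\otimes\OO(jK_Z)$. Near a singular point of index $r$ the variety $Z$ is the quotient of its index one cover $\{f=0\}\subset\CC^4$ by $G=\mu_r$. The sheaf $\Omega^1$ of the cover is reflexive, so locally $\cA_j=(\Omega^1\otimes\omega^j)^G$. We normalize weights modulo $r$ so that a generator of $\omega$ has weight 1. For a virtual representation $M$ of $G$ set $M_j=\dim(M\otimes\omega^j)^G$.

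Let $\varphi$ be an equivariant log resolution of the cover, with reduced exceptional divisor $E$ over the origin. Set
$$
R=R^1\varphi_*\Omega^1(\log E),\qquad P=R-R^2\varphi_*\Omega^1(\log E).
$$
The sums below run over the singular points of $Z$.

{\bf Lemma 1.1.} $\chi(\cA_1)=\chi(\cA_0)+21-p(Z)-c(Z)$.

{\bf Lemma 1.2.} {\it We have}
$$
m(Z)-\theta(Z)\leqslant\chi(\cA_1)-\sum R_1,\qquad
\chi(\cA_0)\leqslant h(Z)-\rk\Cl Z+\sum P_0.
$$

{\bf Lemma 1.3.} {\it At every terminal point $P_0\leqslant R_1$.}

Adding these relations gives Theorem 0.3.

\sub{1.2. Proof of Lemma 1.1.} Take an ample Cartier divisor $L$ and a general $S\in|nL-K_Z|$, $n\gg0$. The surface $S$ misses the Gorenstein singular points and is smooth away from the non-Gorenstein ones. At the latter it is a general local anticanonical divisor, so both $S$ and its preimage $S'$ on the cover are Du Val \cite[(6.4)]{Reid}. On the cover we have exact sequences
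\begin{gather*}
0\to\Omega^1(-S')\to\Omega^1\to\Omega^1|_{S'}\to0,\qquad
0\to\OO_{S'}(-S')\to\Omega^1|_{S'}\to\Omega^1_{S'}\to0,\\
0\to\Omega^1_{S'}\to\Omega^{[1]}_{S'}\to(T^1_{S'})^*\to0.
\end{gather*}
Brackets denote the reflexive hull. The last sequence is local duality, with $G$ acting trivially on a generator of $\omega_{S'}$. Set $\tau=\dim(T^1_{S'})^G$, and let $\rho$ be the number of exceptional curves over the corresponding point of $S$. Taking invariants gives
$$
\chi(\cA_0)-\chi(\cA_1(-nL))=\chi(\OO(-S))-\chi(\OO(-2S))+\chi(\Omega_S^{[1]})-\sum\tau.
$$
By Noether's formula $\chi(\Omega_S^{[1]})=K_S^2-10\chi(\OO_S)+\sum\rho$.

All terms are polynomials in $n$, so we may put $n=0$. Then $K_S^2$ becomes 0 and $\chi(\OO_S)$ becomes 2. The difference $\chi(\OO(-S))-\chi(\OO(-2S))$ becomes $\chi(K_Z)-\chi(2K_Z)=p(Z)-1$. Hence
$$
\chi(\cA_0)-\chi(\cA_1)=p(Z)-21+\sum(\rho-\tau).
$$
The list in \cite[(6.4)]{Reid} gives the following table, in which quotient singularities count as $cA/r$.
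$$
\begin{array}{c|c|c|c}
\mbox{type}&S'\to S&\tau&\mbox{indices in the basket}\\ \hline
cA/r&A_{k-1}\to A_{kr-1}&k-1&k\times r\\
cAx/4&A_{2k-2}\to D_{2k+1}&k-1&4,\ (k-1)\times2\\
cAx/2&A_{2k-1}\to D_{k+2}&k&2\times2\\
cD/3&D_4\to E_6&2&2\times3\\
cD/2&D_{k+1}\to D_{2k}&k&k\times2\\
cE/2&E_6\to E_7&4&3\times2
\end{array}
$$
In each row $\rho-\tau=\sum(r-1)$. Q.E.D.

\sub{1.3. Proof of Lemma 1.2.} We use Steenbrink's vanishing theorem \cite{St85}. Let $\varphi$ be a log resolution of a projective three-fold with isolated singularities, and $L$ an ample line bundle on that three-fold. Then for $a+b>3$
\begin{equation}\label{van}
H^b(\Omega^a(\log E)(-E)\otimes\varphi^*L)=0,\qquad R^b\varphi_*\Omega^a(\log E)(-E)=0.
\end{equation}

Let $\widehat Z\to Z$ be the cyclic cover of degree $N$ branched along a general member of $|-NK_Z|$, where $N$ is sufficiently divisible. Over a neighbourhood of a singular point it is a disjoint union of index one covers. The pull back $L$ of $-K_Z$ is an ample line bundle. Take an equivariant log resolution $\varphi$ of $\widehat Z$. By (\ref{van}) and Serre duality,
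$$
H^i(\Omega^1(\log E)\otimes\varphi^*L^{-1})=0,\qquad i=0,1.
$$
The $\mu_N$-invariant part of the Leray spectral sequence now shows that $H^0(\cA_1)=H^1(\cA_1)=0$ and that the map
\begin{equation}\label{inj}
\bigoplus(R\otimes\omega)^G\to H^2(Z,\cA_1)
\end{equation}
is injective.

Since $\omega_Z$ has depth 3, duality gives $H^2(Z,\cA_1)^*=H^1(Z_{\rm reg},\Theta)$ and $h^3(\cA_1)=\theta(Z)$. We claim that every class $\kappa(\delta)$ annihilates the image of (\ref{inj}). The pairing is computed by the cup product with values in $H^2(\omega)$ of a punctured neighbourhood on the cover. There $\kappa(\delta)$ extends to the resolution as a class in $H^1(\Theta(-\log E))$, namely the Kodaira--Spencer class of the pair formed by the resolution and $E$. So the cup product comes from $R^2\varphi_*\varphi^*\omega$. This sheaf is zero, because the singularity is rational. Therefore
$$
m(Z)\leqslant h^2(\cA_1)-\sum R_1=\chi(\cA_1)+\theta(Z)-\sum R_1.
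$$

The same spectral sequence without the twist gives
$$
\chi(\cA_0)-\sum P_0=\sum_b(-1)^b\dim\Gr^1_FH^{b+1}(Z_{\rm reg},\CC).
$$
We have $H^1(Z_{\rm reg},\CC)=0$, and $\Cl Z\otimes\CC$ embeds in $\Gr^1_FH^2$. Dropping the term $b=3$ gives the second inequality. Q.E.D.

\sub{1.4. Proof of Lemma 1.3.} We need one more fact.

{\bf Lemma 1.4.} {\it At a non-Gorenstein point not of type $cA/r$ we have $P_j+P_{-j}\geqslant2P_0$ for all $j$.}

Its proof is postponed to Subsection 1.5.

The group $H^1_E(\Omega^1(\log E))$ is dual to $R^2\varphi_*\Omega^2(\log E)(-E)$, which vanishes by (\ref{van}). So $R$ is a submodule of the local cohomology $H^2_{\{0\}}(\Omega^1)$ of the cover. By local duality $(R\otimes\omega)^*$ is a quotient of $T^1$. Thus there is a $\ZZ/r$-graded quotient $J$ of the Tjurina algebra of $f$ with
$$
R_j=\dim J^{(\wt f+j-1)},
$$
where $J^{(i)}$ is the part of weight $i$. We go through Mori's classification \cite[(6.1)]{Reid}, using $P_j\leqslant R_j$.

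In index 1 we have $P_0\leqslant R_0=R_1$. In index 2, outside the type $cA/2$, Lemma 1.4 gives $R_1\geqslant P_1\geqslant P_0$.

For $cA/r$ we have $f=xy+g(z^r,u)$, with weights $(a,-a,1,0)$. The algebra $J$ is generated by $z$ and $u$. So $J^{(r-1)}=z^{r-1}J^{(0)}$, whence $R_0\leqslant R_1$.

For $cAx/4$ we have $f=x^2+y^2+g(z^2,u)$, with weights $(1,3,1,2)$ and $\wt f=2$. Here $J^{(3)}=zJ^{(2)}$. So $R_1\geqslant R_2\geqslant P_2\geqslant P_0$.

For $cD/3$ the weights are $(2,1,1,0)$. We may take $\{z=0\}$ to be the general anticanonical divisor $u^2+x^3+y^3=0$. Then $J/zJ$ is spanned by $1,x,y,xy$, and only $y$ has weight 1. So $R_2\leqslant R_1+1$. Lemma 1.4 gives $2R_1+1\geqslant2P_0$, and hence $R_1\geqslant P_0$. Q.E.D.

\sub{1.5. Proof of Lemma 1.4.} Let $\Lambda$ be the link of the cover and $M$ the Milnor fibre of an equivariant smoothing. Consider the representations $\ell=H^2(\Lambda,\CC)$ and $\mu=H^3(M,\CC)$. We first show that
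\begin{equation}\label{mil}
P+P^*=\mu+\ell.
\end{equation}
Without the group action this is a formula of Steenbrink \cite{St97}.

Choose a $G$-invariant hypersurface $T\subset\PP^4$ whose only singularity is our cover. To do so, truncate $f$ at a high order and add general terms of weight $\wt f$ and degrees $N-1$, $N$, where $N\gg0$ and $N\equiv\wt f\bmod r$. Bertini's theorem applies away from the base points. A base point other than the origin occurs only for $cAx/4$, at infinity on the $u$-axis, and there the term $u^{N-1}$ makes $T$ smooth. A general nearby hypersurface $T'$ with an equation of the same weight is smooth.

We compute Euler characteristics in the representation ring of $G$. Set $b_i=\chi(T',\Omega^i)$, and $a_i=\chi(\Omega^i(\log E))$ on the resolution of $T$. The sheaves $\OO$, $\Omega^1$, $\omega$ have the same characteristics on $T$ and $T'$, by the conormal and Euler sequences. Further,
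$$
H^b(\Omega^a(\log E)|_E)=\Gr_F^aH^{a+b}(\Lambda).
$$
The link is simply connected. As the singularity is rational, $H^2(\Lambda)$ is the complexified local class group and has type $(1,1)$. Its dual $H^3(\Lambda)$ has type $(2,2)$. Using Serre duality for $a_2$, we obtain
$$
a_0=b_0,\quad a_1=b_1-P,\quad a_2=-(a_1+\ell)^*=b_2+P^*-\ell,\quad a_3=b_3+1.
$$
On the other hand, $\sum(-1)^i(b_i-a_i)=\chi(T')-\chi(T_{\rm reg})=\chi(M)=1-\mu$. This proves (\ref{mil}).

Let $j\not\equiv0\bmod r$. For a finite $G$-complex with finitely many non-free orbits, $\chi_0-\chi_j$ is the number of orbits whose stabilizer has order not dividing $j$. For $M$ this gives
$$
\mu_j-\mu_0=k-1,
$$
where $k$ is the number of points in the basket whose index does not divide $j$.

Now take a small analytic $\QQ$-factorialization of our point of $Z$ \cite{Ka88}. Let $\Gamma$ be the central fibre of the induced small modification of the cover. It is a point or a connected curve with $H^1(\Gamma)=0$. The space $H^2(\Gamma)$ embeds in $\ell$, and the two have the same invariants. The same count for $\Gamma$ gives
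$$
\ell_j-\ell_0\geqslant1-k',
$$
where $k'$ is the number of points of the $\QQ$-factorialization whose index does not divide $j$.

A small crepant modification preserves the local contributions to the Riemann--Roch formula, and hence the basket. The basket of a terminal point contains a point of the same index. So $k'\leqslant k$. By (\ref{mil}),
$$
P_j+P_{-j}-2P_0\geqslant k-k'\geqslant0.
$$
This proves Lemma 1.4, and with it Theorem 0.3.

\section{Sarkisov links}

Here we collect the arguments common to both families.

\sub{2.1. The central model.} Every birational map of three-dimensional Mori fibre spaces is a composition of Sarkisov links \cite{Co95}. Consider a link over a point. It starts from a variety $U_0$ of Picard number 2. This is an extremal extraction of the initial variety if that is Fano, and the initial variety itself otherwise. After finitely many antiflips $-K$ becomes nef and big, and its morphism contracts no divisor. The image $Z$ is a terminal Fano three-fold with $\rk\Cl Z=2$, the {\it central model}. We use the following standard properties, see \cite{Co00}.

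(L1) The varieties $Z$ and $U_0$ are isomorphic in codimension 1, and discrepancies over $Z$ do not exceed those over $U_0$. The class $-K$ is interior to the mobile cone.

(L2) The ends of the link correspond to the two edges of that cone. A $\QQ$-factorial terminal Fano variety of Picard number 1, obtained from $Z$ by a birational map extracting no divisors, is one of the ends. An automorphism of $Z$ acting non-trivially on $\Cl Z\otimes\QQ$ exchanges the ends.

We write $p$, $c$ for $p(Z)$, $c(Z)$. The Riemann--Roch formula \cite[(10.3)]{Reid} gives
$$
0<-K_Z^3=2p-6+\sum\frac{b(r-b)}{r}\leqslant2p-6+\frac c2.
$$
Therefore
\begin{equation}\label{net}
p+c\leqslant6\quad\Longrightarrow\quad p\geqslant3.
\end{equation}
If $p+c\leqslant5$, there are six possibilities:
\begin{equation}\label{six}
\begin{array}{c|cccccc}
p&5&4&4&3&3&3\\ \hline
\mbox{indices in the basket}&-&-&2&2&2,2&3\\ \hline
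-K_Z^3&4&2&5/2&1/2&1&2/3
\end{array}
\end{equation}

\sub{2.2. Comparing the invariants.} For a surface $D$, let $q(D)$ and $p_g(D)$ be the irregularity and the geometric genus of a smooth projective model.

{\bf Lemma 2.1.} {\it Let $U'$ be a dense open subset of a smooth three-fold $U$, and $D=\sum D_i$ the divisorial part of its complement.

{\rm (i)} If $D=0$, then $e(U)=e(U')$.

{\rm (ii)} In general, $e(U)\geqslant e(U')-\sum q(D_i)$.

{\rm (iii)} If all $p_g(D_i)=0$ and $H^0(\Theta_U(jD)|_D)=0$ for all $j\geqslant1$, then $e(U')\geqslant e(U)$.}

{\bf Proof.} Kodaira--Spencer classes commute with restriction. So $m(U)\geqslant m(U')$, and clearly $\theta(U)\leqslant\theta(U')$. In the cases (i) and (iii), restriction is bijective on $H^0(\Theta)$ and injective on $H^1(\Theta)$, so both are equalities.

Removing a subset of codimension at least 2 does not change $\Gr^1_FH^3$. So to compare $h$ we may assume that $D$ is smooth and $U'=U\setminus D$. Now apply $\Gr^1_F$ to the Gysin sequence
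$$
H^1(D)(-1)\to H^3(U)\to H^3(U')\to H^2(D)(-1).
$$
The outer terms contribute $\sum q(D_i)$ and $\sum p_g(D_i)$. Q.E.D.

{\bf Proposition 2.1.} {\it Let a link start from a Fano three-fold $U$ with $e(U)\geqslant14$, by extracting a divisor $E$.

{\rm (i)} We have $p+c\leqslant5+q(E)$.

{\rm (ii)} If the centre of $E$ is a smooth point, then a net of anticanonical divisors of $U$ is singular at it.

{\rm (iii)} Let the centre be a curve $C$ of geometric genus $g$. Then some mobile subsystem of $|-nK_U|$ has multiplicity greater than $n$ along $C$, and $-K_U\cdot C<-K_U^3$. The system $|-K_Z|$ consists of the anticanonical divisors containing $C$. If $g\leqslant1$, then $p\geqslant3$.}

{\bf Proof.} By Lemma 2.1, $e(Z)\geqslant14-q(E)$, so (i) follows from Theorem 0.3. In (ii) the extraction is a weighted blow-up \cite{Kk}. Thus $q(E)=0$ and $p\geqslant3$ by (\ref{net}). A member of $|-K_Z|$ gives a divisor on $U$ whose order along $E$ is at least the discrepancy, and such a divisor is singular at the point. Part (iii) follows from (L1), (\ref{net}) and $q(E)=g$. Q.E.D.

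\sub{2.3. Links that return to the same variety.}

{\bf Proposition 2.2.} {\it Suppose that $p=3$, $c\leqslant2$, and that $(Z,S)$ is plt for a general $S\in|-K_Z|$. Then the two ends of the link are isomorphic.}

The plt condition depends only on the rational 3-form with polar divisor $S$. So it holds if on some terminal Gorenstein model the polar divisor of that form is an anticanonical surface with Du Val singularities.

{\bf Proof.} The surface $S$ is a K3 surface with Du Val points, and $M=-K_Z|_S$ moves in a complete pencil. On the minimal resolution its mobile part is an elliptic pencil. Write $M=\Gamma+\Delta$, where $\Gamma$ is a general mobile curve and $\Delta$ is the fixed part. Let $r$ be the index of $Z$. By (\ref{six}), $M^2\leqslant2/r$.

Suppose that $\Delta\ne0$. Then $M\cdot\Gamma=1/r$ and $M^2=2/r$. As $M\cdot\Gamma\notin\ZZ$, the curve $\Gamma$ passes through a singular point of $S$, so $\Gamma^2\geqslant\frac12$. The Hodge index theorem gives $1/r\leqslant M^2\,\Gamma^2\leqslant1/r^2$, which is false.

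Hence $\Gamma=\{s_0=s_1=0\}$ for a general basis $s_0,s_1,s_2$ of $H^0(-K_Z)$. Set $d=2/(-K_Z^3)\in\{4,2,3\}$. By Riemann--Roch, $h^0(-iK_Z)=\binom{i+2}2$ for $i<d$, and for $i=d$ there is one extra section $w$. The anticanonical ring is Cohen--Macaulay, so the ideal of $\Gamma$ is $(s_0,s_1)$. Thus $s_2^d$ and $w$ are independent on $\Gamma$. On its normalization they are sections of a line bundle of degree 2 on an elliptic curve, so they have no common zero.

Therefore $(s_0:s_1:s_2:w)$ is a finite morphism $Z\to\PP(1,1,1,d)$ of degree 2. The invariants of its involution in $\Cl Z\otimes\QQ$ have rank 1, and (L2) applies. Q.E.D.

\sub{2.4. A negative residual curve.} The next observation is standard in the exclusion of maximal curves, compare \cite{IP,CPR}.

{\bf Lemma 2.2.} {\it Let $C\ne\Gamma$ be irreducible curves on a normal projective surface, with $C+\Gamma$ ample and $\Gamma^2<0$. An effective divisor numerically equivalent to $n(C+\Gamma)$ contains $C$ with multiplicity at most $n$.}

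{\bf Proof.} Otherwise $\beta\Gamma$, for some $\beta$, is numerically equivalent to a non-zero effective divisor not containing $\Gamma$. Intersecting with $C+\Gamma$ gives $\beta>0$, and intersecting with $\Gamma$ gives $\beta\leqslant0$. Q.E.D.

\section{Quartics with a plane}

We now prove Theorem 0.1. Throughout the section $X$ is very general.

\sub{3.1. Preliminary remarks.} Set $H=-K_V$ and
$$
\cE=\pi_*\OO(H)=\OO^{\oplus3}\oplus\OO(1).
$$
The summand $\OO(1)$ corresponds to the divisor $\Pi\sim H-F$. The variety $V$ is an ample divisor in $\PP(\cE)$, so it has Picard number 2. Its Euler number is $-56+2\cdot9$, so $h(V)=22$.

Quartics with a plane form a 60-dimensional family. Hence the derivations of $\CC$, applied to the equation of $X$, span a 60-dimensional space of first order deformations. If $\kappa(\delta)=0$, then $\delta$ acts on the anticanonical ring, and its deformation is tangent to the orbit of ${\rm PGL}_5$. So $m(V)\geqslant60-24=36$.

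For a fixed $t\in\PP^1$, the equation of the fibre and its derivative in $t$ can be any two cubic forms. This gives (G1). It also gives (G3), since the pairs consisting of $t$ and a point of $\Pi$ form a 3-dimensional family, and a prescribed Eckardt point imposes four conditions.

For (G2), note that $H^0(\Theta_F)=0$. So a non-zero section of $\Theta_V|_F$ has a non-zero constant normal component. This is impossible at a node. For a smooth fibre it means that the derivative of the equation lies in the Jacobian ideal, which is a condition of codimension 4.

By (G2), $\theta(V)=0$, and so $e(V)\geqslant14$. Lemma 2.1 (iii) applies to the plane on $V^+$, because $H^0(\Theta_{\PP^2}(-2))=0$. Hence $e(Y)\geqslant14$.

Let $V_\eta$ be the generic fibre of $\pi$. Theorem 0.1 reduces to two statements.

{\bf Proposition 3.1.} {\it Every link starting from $Y$ ends at $Y$ or at $V/\PP^1$.}

{\bf Proposition 3.2.} {\it Let $V'/\PP^1$ be a Mori fibre space with generic fibre $V_\eta$. If a link over a point starts from $V'$, then $V\dashrightarrow V'$ is an isomorphism.}

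Indeed, $V_\eta$ is a cubic surface of Picard number 1, so it is birationally rigid over $\CC(t)$ by the theorem of Segre and Manin, see \cite{Is}. A link over $\PP^1$ therefore replaces $V'$ by another Mori fibre space with generic fibre isomorphic to $V_\eta$. The only link over a point starting from $V$ leads to $Y$. So the class consisting of $Y$ and all the $V'/\PP^1$ is closed under links, as required.

\sub{3.2. Proof of Proposition 3.1.} If the centre contains $o$, the extraction is $V^+\to Y$ by \cite{Ka96}, and the link ends at $V/\PP^1$.

The anticanonical map $Y\setminus\{o\}\to X$ is an open part of a small resolution of nodes, so its differential has rank at least 2. Thus at most a pencil of anticanonical divisors is singular at any smooth point. Proposition 2.1 (ii) excludes these points.

Let the centre be a curve $C\not\ni o$ of geometric genus $g$. As $-K_Y^3=\frac92$, it maps birationally onto a curve $C'\subset X$ of degree at most 4.

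If $g\leqslant1$, then $p\geqslant3$, so $C'$ is a line. Then $g=0$, $p=3$ and $c\leqslant2$. A general hyperplane section of $X$ through $C'$ is smooth away from the nodes of $X$, and at the nodes it has singularities of type $A$. By Proposition 2.2 the link ends at $Y$.

If $g\geqslant2$, then $C'$ is a plane quartic without triple points. The hyperplanes through it give a pencil on $Y$ with base cycle $C+\Gamma$, where $-K_Y\cdot\Gamma=\frac12$. The curve $\Gamma$ is a line in the embedding by $|-2K_Y|$. It meets $C$, since an intersection of two ample divisors is connected. At a common point the cycle $C+\Gamma$ has multiplicity at most 3, so the general member $S$ of the pencil is smooth there. On the normal surface $S$ we get $\Gamma^2=\frac12-C\cdot\Gamma<0$. Now Lemma 2.2 contradicts Proposition 2.1 (iii). Q.E.D.

\sub{3.3. The new fibres are rational.} We begin the proof of Proposition 3.2. The fibres of $V'$ are irreducible. Let ${\cal T}\subset\PP^1$ be the finite set of points over which the fibre of $V'$ is exceptional over $V$. If ${\cal T}=\emptyset$, then $V$ and $V'$ are isomorphic in codimension 1. They are then isomorphic, as $-K$ is relatively ample on both. So assume that ${\cal T}\ne\emptyset$.

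Fix a point of ${\cal T}$ with local parameter $t$. Let $F\subset V$ and $E\subset V'$ be the reduced fibres over it.

{\bf Lemma 3.1.} {\it The centre of $E$ on $V$ is a point, and $E$ is a rational surface.}

{\bf Proof.} Let $\Sigma\subset|nH+lF|$ be the strict transform of a very ample system on $V'$. Both $K_V+\frac1n\Sigma$ and its counterpart on $V'$ are trivial over the base. Hence for every divisorial valuation $v$ over $t=0$ the discrepancies satisfy
\begin{equation}\label{disc}
a(v,V')=a(v,V)-\tfrac1nv(\Sigma)+a(F,V')\,v(F).
\end{equation}
The left hand side is zero for $E$ and positive for all other such $v$.

Blow up the successive centres $B_0,B_1,\dots$ of $E$, working near their general points, until $E$ becomes a divisor. Suppose that the last centre is a curve $B$. Then (\ref{disc}) gives
$$
0=1-\tfrac1n\mult_B\Sigma+\sum_G a(G,V')\mult_BG,
$$
where $G$ runs over the components of the fibre containing $B$, and $\Sigma$ stands for its strict transform. So $\mult_B\Sigma>n$. Multiplicities do not increase along the sequence. Hence
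\begin{equation}\label{big}
\mult_{B_i}\Sigma>n\quad\mbox{whenever $B_i$ is a curve.}
\end{equation}

If $B_0$ is a curve, it is a line or a conic in $F$. A general plane through a line cuts out a residual conic, which meets the line in a scheme of length 2. This gives $2n\geqslant2\mult_{B_0}\Sigma$. For a conic, the residual line has self-intersection $-1$ or $-\frac12$ on $F$, and Lemma 2.2 applies. Both cases contradict (\ref{big}), so $B_0$ is a point.

Suppose that $E$ is irrational, and let $B$ be the first irrational curve among the $B_i$. It lies on only one component $G$ of the fibre. Otherwise it would be a line or a conic in an exceptional plane, or a section of a ruled surface over the preceding centre. After a base change and normalization, which is \'etale at the general point of $B$, we may assume that $G$ has multiplicity 1.

The linear forms on the generic fibre that are regular along $G$ form a lattice of rank 4. Its reduction modulo the local parameter is a 4-dimensional space $\Lambda$ of sections on $G$. We claim that at most a 1-dimensional subspace of $\Lambda$ vanishes on $B$. If not, there is a pencil of plane sections of the generic fibre whose closures all contain $B$, and this persists under finite base change. Over a finite extension the pencil has a singular member. Its components are rational, so they cannot specialize to a curve containing $B$. This proves the claim.

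Thus $\Lambda$ cuts out on $B$ a linear system of dimension at least 2. Since $B$ is irrational, its mobile part has degree at least 3. So the closure $D_1$ of a general plane section passes through three general points of $B$ and does not contain $B$. Let $D\in\Sigma$ be general. At each of these points $D$, $D_1$ and $G$ meet properly, with intersection number at least $\mult_B\Sigma$. The sum of these numbers is at most the intersection number of $D$ and $D_1$ on the generic fibre, which is $3n$. This contradicts (\ref{big}). Q.E.D.

\sub{3.4. Anticanonical sections.} Let $Z$ be the central model of the link. Remove the fibres over ${\cal T}$ from $V$. By (G2) and Lemma 2.1 (iii), the resulting variety has $e\geqslant14$. By Lemma 3.1 and Lemma 2.1 (i), (ii), we get $e(Z)\geqslant14$. So $p+c\leqslant5$, and $Z$ appears in the table (\ref{six}).

{\bf Lemma 3.2.} {\it The system $|-K_Z-2F|$ is empty. If $p=3$, then $|-K_Z-F|$ is empty too.}

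{\bf Proof.} Let $r$ be the index of $Z$ and $d=-K_Z^3$. We compute on the first model of the link on which $-K$ is nef. If this model is $V'$, then $K^2\cdot F=3$.

Otherwise the last antiflip has produced a curve $\gamma$ with $K\cdot\gamma<0$ and $F\cdot\gamma<0$. It lies in the base locus of the pencil $|F|$, so $-K\cdot F^2\geqslant1/r$. The Hodge index theorem gives $(K^2\cdot F)^2\geqslant d/r$. Also $K^2\cdot F\in\frac1r\ZZ$, since the singularities are isolated.

In either case the table (\ref{six}) shows that $2K^2\cdot F\geqslant d$, and that $K^2\cdot F\geqslant d$ if $p=3$. But a member $D$ of $|-K-jF|$ is non-zero, so $d-jK^2\cdot F=K^2\cdot D>0$. Q.E.D.

Let $\cE'$ be the direct image of $\OO(-K_{V'})$ on $\PP^1$. It has $p\geqslant3$ sections. By Lemma 3.2 it contains a subbundle $\cG'$ which either has rank 2 and degree 2, or has rank 3 and non-negative degree.

Let $\cG\subset\cE$ be the subbundle with the same generic fibre as $\cG'$. The quotient $\cE/\cG$ is globally generated. So $\deg\cG\leqslant1$, and equality forces $\cG\supset\OO(1)$.

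At a point of ${\cal T}$ let $v$ be the valuation of $E$ and $x\in F$ its centre. Set $a=a(E,V)\geqslant2$ and $\nu=v(t)$. A rational section of $\cG$ lies in $\cG'$ exactly when its value under $v$ is at least $a$. Choose a local basis $s_i$ of $\cG$ which diagonalizes $v$, numbered so that the values $u_i=v(s_i)$ do not decrease. Then
\begin{equation}\label{deg}
\deg\cG'=\deg\cG-\sum_{\cal T}\delta,\qquad \delta=\sum_id_i,\qquad d_i=\left\lceil\frac{a-u_i}{\nu}\right\rceil.
\end{equation}

\sub{3.5. The local estimate.}

{\bf Lemma 3.3.} {\it In rank $2$ we have $\delta\geqslant0$. In rank $3$ we have $\delta\geqslant1$, and equality implies that $x$ is an Eckardt point at which all sections of $\cG$ vanish.}

{\bf Proof.} If the divisor of $s_i$ is smooth at $x$ or misses $x$, then $u_i<a$ and $d_i\geqslant1$. If $x$ is the node of $F$, this holds for every $i$, because the affine coordinates of the fibre are local coordinates on $V$. The lemma follows in that case.

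Let $F$ be smooth at $x$. At most one $s_i$ reduces to the equation of the tangent plane, so $d_i\geqslant1$ for all $i$ except possibly the last.

We claim that $(F,\frac12(C+C'))$ is log canonical at $x$ for any two distinct plane sections $C$, $C'$. By (G1) they are reduced, so each has log canonical threshold at least $\frac23$. We may assume that both contain $x$ and that $C$ is smooth there. If they have no common component, then $(C\cdot C')_x\leqslant3$. So $(F,C+\frac13C')$ is log canonical at $x$, and we average it with $(F,\frac23C')$. Otherwise $C$ is a line $L$ near $x$, and $C'=L+Q$ with $(L\cdot Q)_x\leqslant2$. Then $(F,L+\frac12Q)$ is log canonical at $x$. This proves the claim.

By inversion of adjunction, for $i\ne j$ we obtain
$$
a+1\geqslant\nu+\tfrac12(u_i+u_j).
$$
So $d_i+d_j\geqslant0$, with equality only if $\nu=1$. This gives both inequalities of the lemma.

If the rank is 3 and $\delta=1$, then $(d_1,d_2,d_3)=(1,1,-1)$ and $\nu=1$. Thus $(u_1,u_2,u_3)=(a-1,a-1,a+1)$. All three sections vanish at $x$, and $s_3$ defines the tangent plane. So $t,s_1,s_2$ are local coordinates, whence $a+1\geqslant1+2(a-1)$. Therefore $a=2$, and $v$ is the multiplicity at $x$. As $u_3=3$, the point $x$ is an Eckardt point. Q.E.D.

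Return to (\ref{deg}). In rank 2 it gives $2=\deg\cG'\leqslant1$. In rank 3 it forces $\deg\cG=1$ and $\delta=1$. Then $\cG\supset\OO(1)$, so $\Pi$ passes through an Eckardt point, contrary to (G3). Hence ${\cal T}=\emptyset$. This proves Proposition 3.2 and Theorem 0.1.

\section{Nodal intersections of a quadric and a cubic}

In this section we prove Theorem 0.2.

\sub{4.1. Preliminary remarks.} Let $W\subset\PP^6$ be a cubic with $s$ nodes. If $p_i$ is a coordinate point, then $W$ has an equation $xQ+\Phi=0$, with $Q$ and $\Phi$ independent of $x$ and $Q$ non-degenerate. Here $X_i=\{Q=\Phi=0\}$. The variety $X_i$ determines the pair $(W,p_i)$ up to isomorphism.

The blow-up of $W$ at $p_i$ is the blow-up of $\PP^5$ along $X_i$. So the singularities of $X_i$ are nodes, corresponding to the other nodes of $W$. Computing $b_6$ of the blow-up in two ways gives $b_4(X_i)=b_6(W)$. By \cite{Di}, $b_6(W)=1$ if and only if the nodes impose independent conditions on quadrics. Thus $W$ is admissible exactly when $X_i$ is factorial.

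The seven partial derivatives vanish at the nodes, so an admissible cubic has $s\leqslant28-7$. For existence, take the Segre cubic $\sum z_i=\sum z_i^3=0$ in $\PP^7$. Its 35 nodes have coordinates $\pm1$ with $z_0=1$, and correspond to the 3-element subsets of $\{1,\dots,7\}$. Products of three of the forms $z_0+z_i$ separate the nodes, so the nodes can be smoothed independently. Products of two of these forms give the inclusion matrix of pairs in triples, which has rank 21. So for each $s\leqslant21$ we can keep $s$ nodes that are independent on quadrics and smooth the rest.

From now on $W$ is admissible and very general. Its family has dimension $83-s$. As in Subsection 3.1, this gives $m(X_i)\geqslant83-s-48+\dim\Aut W$. Also $\theta(X_i)\leqslant\dim\Aut W$. The blow-up of the nodes of $X_i$ has Euler number $-36+4(s-1)$ and $b_2=s$, so $h(X_i)=21-s$. Therefore
$$
e(X_i)\geqslant14.
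$$

To compare two nodes, write the equation of $W$ as
\begin{equation}\label{two}
x_1x_2l+x_1q_1+x_2q_2+f=0,
$$
where $l,q_1,q_2,f$ depend on the other five variables. Then $X_1=\{x_2l+q_1=x_2q_2+f=0\}$, and $X_2$ is given symmetrically. Projection from a node maps each of them birationally onto the quartic $q_1q_2=lf$. This is the construction of \cite{CG}. In particular, all the $X_i$ are birational.

\sub{4.2. The models are distinct.}

{\bf Lemma 4.1.} {\it The varieties $X_i$ are pairwise non-isomorphic.}

{\bf Proof.} It suffices to show that $W$ has no automorphism of prime order. For then $\Aut W$ is connected and fixes each node.

Note that $W$ contains no $\PP^3$. Otherwise it would have eight nodes forming an intersection of three quadrics in that $\PP^3$, and these are dependent on quadrics.

Let $\sigma$ be an automorphism of prime order $k$. Lift it to a diagonal matrix with $\sigma^k=1$, whose eigenvalues have multiplicities $n_i$. Let $\chi$ be the eigenvalue of the equation of $W$ and $S^\chi$ the corresponding space of cubic forms. Set $N=\dim S^\chi-\sum n_i^2$. Let $t$ be the number of independent conditions that the nodes impose on $S^\chi$. Cubics with $s$ nodes and such an automorphism form a family of dimension at most $N+48-t$. Since $W$ is very general,
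\begin{equation}\label{aut}
N\geqslant35-(s-t)\geqslant14.
\end{equation}

Let $k=2$. We may take $\chi=1$. The $(-1)$-eigenspace lies in $W$, so its dimension $b$ is 1, 2 or 3. Accordingly $N=25$, 21 or 19. We have $s-t=\alpha+\beta$, where $\alpha$ counts exchanged pairs of nodes and $\beta$ counts nodes in that eigenspace. Admissibility gives
$$
\alpha\leqslant b(7-b),\qquad\beta\leqslant\tfrac12b(b+1),\qquad2\alpha+\beta\leqslant21.
$$
So $s-t$ is at most 7, 12 or 13 respectively, contrary to (\ref{aut}).

Let $k$ be odd. If $k=3$ and $\chi=1$, then $t\geqslant s/3$, and (\ref{aut}) gives $N\geqslant21$. Let $N_1$ be the number of coordinates whose cube lies in $S^\chi$. The character formula for a symmetric cube and the Cauchy inequality give
$$
\dim S^\chi\leqslant\tfrac16\left(7\sum n_i^2+3\sum n_i^2+2N_1\right),\qquad
N\leqslant\tfrac13\left(2\sum n_i^2+N_1\right).
$$
Suppose that all $n_i\leqslant3$, so that $\sum n_i^2\leqslant19$. Then $N\leqslant15$ if $k=3$ and $\chi=1$. In all other cases $N_1\leqslant3$ and $N\leqslant13$. Both bounds are too small.

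So some eigenvalue has multiplicity $n\geqslant4$. As $W$ contains no $\PP^3$, we may assume that this eigenvalue and $\chi$ both equal 1. We count invariant monomials. For $k=3$ and $n=4,5,6$ we get $N\leqslant12,15,20$. For $k\geqslant5$ we get $N\leqslant13$ if $n\leqslant5$, while for $n=6$ the cubic is a cone. Each case is impossible. Q.E.D.

In particular, $q_1\notin(l,q_2)$ in (\ref{two}). Otherwise a linear change of coordinates would make that equation symmetric in $x_1$, $x_2$.

\sub{4.3. The links.} The following statement completes the proof of Theorem 0.2.

{\bf Proposition 4.1.} {\it Every link starting from $X_1$ ends at one of the $X_i$.}

{\bf Proof.} The hyperplanes tangent to $X_1$ at a smooth point form a pencil. By Proposition 2.1, the centre is therefore a node or a curve $C$ of degree at most 5. If $C$ has geometric genus $g\leqslant1$, it lies in a plane. Plane curves on $X_1$ have degree at most 3, so if $g\geqslant2$, then $C$ is a smooth quintic of genus 2 in some $\PP^3$. We treat the cases in turn.

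{\bf A node.} Let it correspond to $p_2$. The extraction is the ordinary blow-up \cite{Co00}, so $Z$ is the normalization of the quartic $q_1q_2=lf$. The blow-up of the corresponding node of $X_2$ also maps birationally onto $Z$. This morphism is small, since both class groups have rank 2. By (L2) and Lemma 4.1, the other end is $X_2$.

{\bf A quintic of genus 2.} Its span cuts out $C+L$, where $L$ is a line meeting $C$ in at most three points. The curve $C+L$ has multiplicity 2 at these points and is smooth elsewhere. So a general hyperplane section $S$ containing it has at most three singular points on $L$. They are nodes of $X_1$ and have type $A_1$ on $S$. Hence $L^2\leqslant-2+\frac32<0$ on $S$, and Lemma 2.2 excludes this case.

{\bf A plane cubic.} Its plane lies in the quadric. A general $\PP^3$ through this plane cuts out a second plane cubic, which meets $C$ in three points. These cubics sweep out $X_1$. So a mobile subsystem of $|-nK|$ has multiplicity at most $n$ along $C$, and this case is excluded.

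{\bf A conic.} Here $p=3$ and $c\leqslant2$. The plane of $C$ cuts out on $X_1$ a reduced curve, either $C$ or the union of $C$ and a line. So a general hyperplane section through $C$ is smooth away from the nodes of $X_1$. At the nodes it has singularities of type $A$. By Proposition 2.2 the link ends at $X_1$.

{\bf A line.} Here $p=4$ and $c\leqslant1$. Near a node a smooth curve is analytically a coordinate axis in $\{xy=zw\}$. The extraction of this curve is toric and has a point $\frac12(1,1,1)$ over the node. Over $Z$ there is at most one exceptional divisor with discrepancy less than 1. So by (L1) the line contains at most one node.

Blow up the node on $C$, if there is one, and then the line. We obtain a variety $\widetilde X_1$ with $-K^3=2$. Its anticanonical system is free and defines the projection from $C$, a morphism of degree 2 onto $\PP^3$. If there is no node, $Z$ is the resulting double solid, and the link ends at $X_1$ by (L2).

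Let $C$ contain the node corresponding to $p_2$, and let $E_2$, $E_C$ be the exceptional divisors. Then $K^2\cdot E_2=1$ and $K^2\cdot E_C=2$. Let $D$ be the strict transform of the hyperplane section $\{l=0\}$, which contains $C$. As $q_1\notin(l,q_2)$, the form $l$ vanishes on $E_2$ to order exactly 2. So it defines an anticanonical divisor $D+E_2+bE_C$. Intersecting with $K^2$ gives $b=0$ and $K^2\cdot D=1$. Thus $D$ and $E_2$ map birationally onto the same plane, and the covering involution $\tau$ exchanges them.

The line $C$ comes from a plane in $W$ through $p_1$ and $p_2$. This plane also defines a line on $X_2$ through exactly one node, and $D$ is the exceptional divisor over that node. The same construction gives a variety $\widetilde X_2$. Both $\widetilde X_1$ and $\widetilde X_2$ are terminal crepant models of the same double solid. So they are isomorphic in codimension 1, and $\tau$ permutes their prime divisors.

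Compose $\tau$ with the map to $X_2$. The composite extracts no divisors from $\widetilde X_1$ and contracts $E_2=\tau(D)$. But $E_2$ is the only divisor of $\widetilde X_1$ missing from $Z$. So the induced map $Z\dashrightarrow X_2$ extracts no divisors. By (L2) and Lemma 4.1, the other end of the link is $X_2$.

This proves Proposition 4.1 and Theorem 0.2.

\end{document}
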